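\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\de}{\operatorname{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tc}{\tau_{\rm cons}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the consensus time exponents\\[1mm]
on subcritical inhomogeneous random graphs}
\end{center}
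\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fernley and Ortgiese determined, up to logarithmic factors, the expected consensus times of the classical and the discursive voter model on subcritical scale-free random graphs. Each model has four phases as a temperature parameter varies. We give a short, self-contained proof of both theorems, and show that all eight phases are cases of one formula. The consensus time is compared with a Rayleigh quotient for two random walks killed on meeting. One Poincar\'e inequality then gives every upper bound, and two indicator functions give every lower bound. What we need about the random graph follows from counting paths and from an exponential moment estimate.
\end{abstract}

\section{Introduction}

In a voter model each vertex of a graph holds an opinion, which it replaces at random times by that of a neighbour. On a finite graph every component eventually agrees, and one would like to know how long this takes. For scale-free networks there are mean-field predictions \cite{SAR}, which have been confirmed in several models with a giant component \cite{F,FH}.

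Subcritical networks behave differently. Fernley and Ortgiese \cite{FO} showed that the slowest component is either the largest one, which resembles a star, or a much smaller `double star'. Which of the two is slower depends on how the update rates vary with the degrees. Their proof estimates meeting times of the dual random walks by means of hitting and mixing times, strong stationary times, partially observed chains and a large deviation bound for Markov chains. The graph is analysed through a coupling with thinned Galton--Watson trees, using subexponential tail asymptotics and Rosenthal's inequality. The two dynamics, and the different ranges of the temperature, are treated separately.

In this paper we prove the same theorems without these tools. There are two main simplifications. First, at logarithmic precision the consensus time is the inverse of a principal eigenvalue. This eigenvalue can be bounded by Cauchy--Schwarz, in the same way for both dynamics and all temperatures (Proposition~\ref{prop:upper}). Second, a short induction shows that no connected subgraph is much larger than the expected degree of its heaviest vertex (Lemma~\ref{le:size}). This one estimate controls large components, small components, and the pieces left when the centre of a component is deleted. Beyond elementary probability and the spectral theorem for symmetric matrices, we use no outside results.

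The geometric picture is taken from \cite{FO}: the two relevant scales, the decomposition into branches, the role of the star around the centre, and the two kinds of double star. Exploring a component from its heaviest vertex, so that the remaining weights are bounded, also appears there, following Janson \cite{J08}. Duality \cite{L}, the variational principle for killed chains \cite[Chapter~3]{AF}, the use of paths to prove Poincar\'e inequalities \cite{DS} and path counting in random graphs are all standard. Our two lower bounds are eigenvalue versions of the bound of Chen, Choi and Cox \cite{CCC} and of the bottleneck bound, both of which are used in \cite{FO}. On other graphs, the network formed by a pair of walkers has recently been studied with test functions by Koval, Peres and Trapman \cite{KPT} and with flows by Fernley and Hirsch \cite{FH}.

\medskip
{\bf Notation.} We write $X\lesssim Y$, or $Y\gtrsim X$, if $X\le Y(\log N)^C$ for all $N\ge N_0$. Here $C$ and $N_0$ are deterministic and depend only on the model parameters, so such bounds are uniform over vertices and components. As in \cite{FO}, $X_N=\Theta^{\log N}_{\p}(Y_N)$ means that $Y_N\lesssim X_N\lesssim Y_N$ with high probability, that is, with probability tending to $1$.

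We put $[N]=\{1,\dots,N\}$ and $t^\pm=(\pm t)\vee0$. Adjacency is written $x\sim y$, the degree of $x$ is $\de(x)$, and the component of $x$ is $\sC(x)$. For a vertex set $A$ we let $\vol(A)=\sum_{x\in A}\de(x)$ and we write $E(A)$ for the set of edges within $A$. Paths are self-avoiding.

\section{Main results}

It is convenient to place the two dynamics in one family.

\begin{definition}\label{def:voter}
Let $G$ be a finite simple graph and $a,b\in\mathbb R$. Give the non-isolated vertices and the edges of $G$ the masses and conductances
\[
m(x)=\de(x)^a,\qquad c(xy)=\tfrac12\big(\de(x)^b+\de(y)^b\big).
\]
In the \emph{$(a,b)$-voter model} $(\eta_t)_{t\ge0}$, with opinions in $\{0,1\}$, each vertex $x$ adopts the opinion of each neighbour $y$ at rate $Q(x,y)=c(xy)/m(x)$. For $\theta\in\mathbb R$ there are two special cases.
\begin{itemize}
\item[(a)] The \emph{classical} model has $(a,b)=(1-\theta,0)$, so $Q(x,y)=\de(x)^{\theta-1}$.
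\item[(b)] The \emph{discursive} model has $(a,b)=(0,\theta-1)$, so $Q(x,y)=\frac12(\de(x)^{\theta-1}+\de(y)^{\theta-1})$.
\end{itemize}
The \emph{consensus time} $\tc$ is the first time at which $\eta_t$ is constant on every component.
\end{definition}

Throughout, the initial law $\mu_u$ is that of independent Bernoulli$(u)$ opinions, for a fixed $u\in(0,1)$.

\begin{definition}\label{def:graph}
Let $\beta,\gamma>0$ with $\beta+2\gamma<1$. For $i,j\in[N]$ put
\[
w_i=(N/i)^\gamma,\qquad p_{ij}=\beta w_iw_j/N .
\]
The class $\cG_{\beta,\gamma}$ consists of the sequences of random graphs $G_N$ on $[N]$ whose edges are present independently, with probabilities $q_{ij}$ that satisfy $\sum_{i\ne j}(p_{ij}-q_{ij})^2/p_{ij}\to0$.
\end{definition}

Note that $p_{ij}\le\beta N^{2\gamma-1}\le\beta<1$. The choice $q_{ij}=p_{ij}$ is the Chung--Lu graph. The next two statements are the main theorems of \cite{FO} (Theorems 2.4 and 2.6 in the first arXiv version, to which our comparisons refer).

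\begin{theorem}\label{thm:classical}
For the classical model on $G_N\in\cG_{\beta,\gamma}$ we have $\E_{\mu_u}(\tc\,|\,G_N)=\Theta^{\log N}_{\p}(N^\chi)$, where
\[
\chi=\begin{cases}
\gamma & \theta\ge1,\\
\gamma\theta & \frac1{2-2\gamma}<\theta<1,\\
\frac{\gamma}{2-2\gamma} & 0\le\theta\le\frac1{2-2\gamma},\\
\frac{\gamma(1-\theta)}{2-2\gamma} & \theta<0.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:discursive}
For the discursive model on $G_N\in\cG_{\beta,\gamma}$ we have $\E_{\mu_u}(\tc\,|\,G_N)=\Theta^{\log N}_{\p}(N^\chi)$, where
\[
\chi=\begin{cases}
\frac{\gamma}{2-2\gamma} & \theta\ge\frac{3-4\gamma}{2-2\gamma},\\
\gamma(2-\theta) & 1<\theta<\frac{3-4\gamma}{2-2\gamma},\\
\gamma & 2\gamma\le\theta\le1,\\
\frac{\gamma(2-\theta)}{2-2\gamma} & \theta<2\gamma.
\end{cases}
\]
\end{theorem}

We obtain both by substitution in the following theorem. Define
\[
D=N^\gamma,\qquad M=N^{\frac{\gamma}{2-2\gamma}}.
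\]

\begin{theorem}\label{thm:main}
For all $a,b\in\mathbb R$, the $(a,b)$-voter model on $G_N\in\cG_{\beta,\gamma}$ satisfies
\[
\E_{\mu_u}(\tc\,|\,G_N)=\Theta^{\log N}_{\p}\Big(D^{1-a^+-b^+}+M^{(a\vee1)+b^-}\Big).
\]
\end{theorem}

\begin{remark}[The two terms]
The scale $D$ is the largest degree, and the first term comes from the star around vertex $1$. The scale $M$ is the largest degree that two vertices of the same component can both reach. The second term is the mass $M^{a\vee1}$ of one half of a double star, multiplied by the resistance $M^{b^-}$ of an edge separating the halves.
\end{remark}

\begin{remark}[Choice of graph]\label{rem:equiv}
It is enough to treat the Chung--Lu graph, by the following known computation (compare \cite{J10}). Let $\Lambda$ be the density of the law with edge probabilities $q_{ij}$ with respect to the Chung--Lu law. Under the latter, $\E\Lambda=1$ and
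\[
\E\Lambda^2=\prod_{i<j}\Big(1+\frac{(p_{ij}-q_{ij})^2}{p_{ij}(1-p_{ij})}\Big)
\le\exp\Big(\frac1{1-\beta}\sum_{i<j}\frac{(p_{ij}-q_{ij})^2}{p_{ij}}\Big)\to1 .
\]
So $\E|\Lambda-1|\to0$, and the same events have high probability under the two laws. From now on $q_{ij}=p_{ij}$.
\end{remark}

Section~\ref{sec:duality} contains the estimates for voter models on a fixed graph, and Section~\ref{sec:structure} those for the random graph. They are put together in Section~\ref{sec:voter}.

\section{Duality and bounds on the consensus time}\label{sec:duality}

In this section $G$ is a deterministic graph on $[N]$ with at least one edge. Isolated vertices play no role, so $\sC$ always denotes a component with at least two vertices. We write $m(A)=\sum_{x\in A}m(x)$.

For a function $g$ on $\sC$ let
\[
Qg(x)=\sum_{y\sim x}Q(x,y)\big(g(y)-g(x)\big),\qquad
\cD(g)=\sum_{xy\in E(\sC)}c(xy)\big(g(x)-g(y)\big)^2 .
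\]
Since $m(x)Q(x,y)=c(xy)$ is symmetric, $-Q$ is self-adjoint on $\ell^2(m)$ with quadratic form $\cD$.

Let $\cH$ be the space of functions on $\sC\times\sC$ that vanish on the diagonal, with the inner product of $\ell^2(m\otimes m)$. For $f\in\cH$ put
\[
\cE(f)=\sum_x m(x)\,\cD\big(f(x,\cdot)\big)+\sum_y m(y)\,\cD\big(f(\cdot,y)\big).
\]
As $\sC$ is connected, $\cE(f)=0$ forces $f$ to be constant and hence zero. We can therefore define
\[
T(\sC)=\max_{f\in\cH\setminus\{0\}}\frac{\|f\|^2}{\cE(f)},\qquad T=\max_{\sC}T(\sC).
\]

\begin{lemma}[Duality]\label{le:duality}
We have
\[
2u(1-u)\,T\le\E_{\mu_u}(\tc)\le\big(1+(3+|a|)\log N\big)\,T .
\]
\end{lemma}

\begin{proof}
Fix $\sC$ and define $\cL:\cH\to\cH$ by
\[
\cL f(x,y)=[Qf(\cdot,y)](x)+[Qf(x,\cdot)](y)\qquad\text{for }x\ne y .
\]
This is the generator of two independent walks killed when they meet. The operator $-\cL$ is self-adjoint with quadratic form $\cE$, so its smallest eigenvalue is $1/T(\sC)$. Since $\cE(|f|)\le\cE(f)$, there is a corresponding eigenfunction $\phi\ge0$.

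Let $h_t(x,y)=\p_{\mu_u}(\eta_t(x)\ne\eta_t(y))$, so that $h_t\in\cH$ and $h_0=2u(1-u)$ off the diagonal. Suppose $x\neq y$. If $x$ copies $z$, then $x$ and $y$ disagree afterwards exactly when $z$ and $y$ disagreed before, and similarly if $y$ copies $z$. The forward equation thus reads $\partial_th_t=\cL h_t$, and $h_t=e^{t\cL}h_0$.

Consensus is absorbing, so $h_t\le\p_{\mu_u}(\tc>t)$. Therefore
\[
\p_{\mu_u}(\tc>t)\,\langle1,\phi\rangle\ge\langle h_t,\phi\rangle=2u(1-u)\,e^{-t/T(\sC)}\langle1,\phi\rangle .
\]
Dividing by $\langle 1,\phi\rangle>0$ and integrating over $t$ gives the lower bound.

For the upper bound, $\|h_t\|\le e^{-t/T}\|h_0\|\le e^{-t/T}m(\sC)$, and so
\[
h_t(x,y)\le e^{-t/T}\frac{m(\sC)}{\min_{z\in\sC}m(z)}\le N^{1+|a|}e^{-t/T}.
\]
If $\tc>t$, then the endpoints of some edge of $G$ disagree at time $t$. Hence $\p_{\mu_u}(\tc>t)\le1\wedge(N^{3+|a|}e^{-t/T})$, and we integrate again.
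\end{proof}

\subsection{An upper bound}

Fix a root $\rho\in\sC$. The \emph{branches} of $\sC$ are the components of the graph obtained from $\sC$ by deleting $\rho$. They need not be trees. Put
\[
H=\frac{\diam(\sC)\,\max_{B\text{ branch}}m(B)}{\min_{xy\in E(\sC)}c(xy)} .
\]

\begin{proposition}\label{prop:upper}
Let $L$ be a non-empty set of neighbours of $\rho$ and let $S=L\cup\{\rho\}$. Then
\[
T(\sC)\le\frac{8\,m(\sC)}{m(S)}\bigg(H+m(\sC)\max_{y\in L}\frac{m(y)}{c(\rho y)\,(m(\rho)+m(y))}\bigg).
\]
\end{proposition}

\begin{proof}
Let $g$ be a function on $\sC$ and let $x$ lie in a branch $B$. A shortest path from $x$ to $\rho$ uses only edges that meet $B$. By Cauchy--Schwarz along this path,
\[
\big(g(x)-g(\rho)\big)^2\le\frac{\diam(\sC)}{\min c}\sum_{vv'\text{ meeting }B}c(vv')\big(g(v)-g(v')\big)^2 .
\]
No edge meets two branches, so summing over $x$ gives
\[
\sum_xm(x)\big(g(x)-g(\rho)\big)^2\le H\,\cD(g).
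\]
Using $(s+t)^2\le2s^2+2t^2$, we deduce
\begin{align}
\sum_xm(x)g(x)^2&\le2H\,\cD(g)+2m(\sC)g(\rho)^2,\label{eq:root}\\
m(S)g(\rho)^2&\le2H\,\cD(g)+2\sum_{y\in S}m(y)g(y)^2.\notag
\end{align}
With $\kappa=m(\sC)/m(S)\ge1$, these combine to
\begin{equation}\label{eq:star}
\sum_ym(y)g(y)^2\le\kappa\Big(6H\,\cD(g)+4\sum_{y\in S}m(y)g(y)^2\Big).
\end{equation}

Now let $f\in\cH$. We apply \eqref{eq:star} to each $f(x,\cdot)$, and then \eqref{eq:root} to each $f(\cdot,y)$ with $y\in S$. Since $f(\rho,\rho)=0$, this yields
\begin{align*}
\|f\|^2&\le\kappa\Big(6H\sum_xm(x)\,\cD\big(f(x,\cdot)\big)+4\sum_{y\in S}m(y)\sum_xm(x)f(x,y)^2\Big)\\
&\le8\kappa\Big(H\,\cE(f)+m(\sC)\sum_{y\in L}m(y)f(\rho,y)^2\Big).
\end{align*}
For $y\in L$, the pair $(\rho,y)$ is one step from both $(\rho,\rho)$ and $(y,y)$, where $f$ vanishes. Keeping only these steps in $\cE(f)$, we get
\[
\sum_{y\in L}c(\rho y)\big(m(\rho)+m(y)\big)f(\rho,y)^2\le\cE(f).
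\]
The last two displays give the claim.
\end{proof}

\subsection{Two lower bounds}

\begin{proposition}\label{prop:lower}
\begin{itemize}
\item[(a)] With $x$ and $y$ ranging over $\sC$,
\[
T(\sC)\ge\frac{\sum_{x}\sum_{y\ne x}m(x)m(y)}{2\sum_x\sum_{y\sim x}m(x)c(xy)} .
\]
\item[(b)] If deleting the edge $vv'$ splits $\sC$ into two components $A$ and $A'$, then
\[
T(\sC)\ge\frac{m(A)\wedge m(A')}{2c(vv')} .
\]
\end{itemize}
\end{proposition}

\begin{proof}
For $f(x,y)=\1_{\{x\ne y\}}$, the numerator and denominator in (a) are $\|f\|^2$ and $\cE(f)$. For (b) take $f=\1_{A\times A'}$, which has $\|f\|^2=m(A)m(A')$ and $\cE(f)=c(vv')(m(A)+m(A'))$.
\end{proof}

\section{Structural results for the random graph}\label{sec:structure}

We root every component of $G_N$ at its vertex of smallest index, which has the largest weight. The first proposition will be used for the upper bound and the second for the lower bound.

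\begin{proposition}\label{prop:all}
With high probability, for every component $\sC$ with at least two vertices, its root $\rho$ and each of its branches $B$,
\[
\diam(\sC)\lesssim1,\qquad\vol(\sC)\lesssim\de(\rho)\lesssim D,\qquad\vol(B)\lesssim M .
\]
\end{proposition}

\begin{proposition}\label{prop:slow}
With high probability the following hold.
\begin{itemize}
\item[(a)] The component $\sC(1)$ is a tree and $\de(1)\gtrsim D$.
\item[(b)] Some tree component contains an edge $xx'$ with $\de(x),\de(x')\gtrsim M$.
\item[(c)] Some tree component contains a path $(x,v,v',x')$ with $\de(x),\de(x')\gtrsim M$ and $\de(v),\de(v')\lesssim1$.
\end{itemize}
\end{proposition}

\subsection{Exponential moments and path counting}

We have $1\le w_i\le D$. Subcriticality enters through $\nu:=\beta/(1-2\gamma)<1$. Comparing sums with integrals gives
\begin{equation}\label{eq:weights}
\frac\beta N\sum_jw_j^2\le\nu,\qquad\sum_jp_{ij}w_j\le\nu w_i,\qquad\sum_{i\le k}w_i\le2kw_k .
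\end{equation}

\begin{lemma}\label{le:degrees}
With high probability, $\frac\beta4w_i-2\log N\le\de(i)\le2w_i+2\log N$ for all $i\in[N]$. In particular, vertex $1$ is not isolated and $\de(i)\lesssim w_i\lesssim\de(i)$ for all non-isolated $i$.
\end{lemma}

\begin{proof}
The degree $\de(i)$ is a sum of independent indicators. Its mean $\lambda$ lies in $[\beta w_i/2,\,w_i]$ by \eqref{eq:weights} and $w_j\ge1$. We have $\E e^{\pm\de(i)}\le\exp(\lambda(e^{\pm1}-1))$. By Markov's inequality, each of the events $\{\de(i)>2\lambda+2\log N\}$ and $\{\de(i)<\lambda/2-2\log N\}$ has probability at most $N^{-2}$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{le:size}
With high probability, every set $A\subset[N]$ that induces a connected subgraph satisfies $|E(A)|\lesssim w_{\min A}$.
\end{lemma}

\begin{proof}
Since $\nu<1$, we can choose $s,\varepsilon>0$ with $\nu(e^{s+\varepsilon}-1)\le s$. Fix $k\in[N]$. For $i\ge k$ put $r_i=w_i/w_k\in[1/w_k,1]$, and write $r(S)=\sum_{i\in S}r_i$. For $S\subset U\subset\{k,\dots,N\}$, let $Z(S,U)$ be the total number of edges in those components of the induced graph $G_N[U]$ that meet $S$. We show by induction on $|U|$ that
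\begin{equation}\label{eq:mgf}
\E\,e^{\varepsilon Z(S,U)/w_k}\le e^{s\,r(S)} .
\end{equation}

This is trivial if $S$ is empty. Otherwise fix $j\in S$ and let $\Gamma$ be its set of neighbours in $U$. Deleting $j$ shows that
\[
Z(S,U)=|\Gamma|+Z\big((S\setminus\{j\})\cup\Gamma,\;U\setminus\{j\}\big).
\]
The set $\Gamma$ is independent of $G_N[U\setminus\{j\}]$, and $|\Gamma|/w_k\le r(\Gamma)$. Conditioning on $\Gamma$ and using the induction hypothesis, we obtain
\[
\E\,e^{\varepsilon Z(S,U)/w_k}\le e^{s\,r(S\setminus\{j\})}\;\E\,e^{(s+\varepsilon)r(\Gamma)} .
\]
Convexity gives $e^{(s+\varepsilon)r_i}-1\le(e^{s+\varepsilon}-1)r_i$, because $r_i\le1$. So by \eqref{eq:weights},
\[
\E\,e^{(s+\varepsilon)r(\Gamma)}=\prod_{i\in U\setminus\{j\}}\Big(1+p_{ij}\big(e^{(s+\varepsilon)r_i}-1\big)\Big)
\le\exp\big((e^{s+\varepsilon}-1)\,\nu r_j\big)\le e^{s\,r_j},
\]
which proves \eqref{eq:mgf}.

It follows that $Z_k:=Z(\{k\},\{k,\dots,N\})$ exceeds $\frac2\varepsilon w_k\log N$ with probability at most $e^sN^{-2}$. With high probability this happens for no $k$. Finally, $|E(A)|\le Z_{\min A}$ for every connected $A$.
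\end{proof}

The weight $w_k$ is close to $M$ when $k$ is close to $K:=N^{\frac{1-2\gamma}{2-2\gamma}}$, and $KM=\sqrt N$. For $K_-=\lfloor K/\log N\rfloor$ and $K_+=\lceil K\log N\rceil$ we thus have, asymptotically,
\begin{equation}\label{eq:K}
w_{K_\pm}\sim M(\log N)^{\mp\gamma},\qquad K_\pm w_{K_\pm}\sim\sqrt N(\log N)^{\pm(1-\gamma)} .
\end{equation}

\begin{lemma}\label{le:paths}
With high probability,
\begin{itemize}
\item[(a)] every path has at most $\log^2N$ edges;
\item[(b)] no component contains two vertices of $[K_-]$;
\item[(c)] every component that meets $[K_+]$ is a tree.
\end{itemize}
\end{lemma}

\begin{proof}
The expected number of paths with $\ell$ edges from $i$ to $j$, or of cycles with $\ell$ edges through $i$ if $i=j$, is at most
\[
\sum_{v_1,\dots,v_{\ell-1}}p_{iv_1}p_{v_1v_2}\cdots p_{v_{\ell-1}j}
=p_{ij}\Big(\frac\beta N\sum_vw_v^2\Big)^{\ell-1}\le p_{ij}\,\nu^{\ell-1}.
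\]
For (a), take $\ell=\lceil\log^2N\rceil$ and note that $N^2\nu^{\ell-1}\to0$.

The probability that (b) fails is at most $\sum_{i,j\le K_-}p_{ij}/(1-\nu)$. By \eqref{eq:weights} and \eqref{eq:K} this is $O((K_-w_{K_-})^2/N)=o(1)$.

If $\sC(i)$ is not a tree, then either $i$ lies on a cycle, or a path leads from $i$ to a vertex $j$ of a cycle and shares no edge with that cycle. Since $p_{jj}\le Dw_j/N$, the probability of this is at most
\[
\frac1{(1-\nu)^2}\Big(p_{ii}+\sum_jp_{ij}p_{jj}\Big)\le\frac{2}{(1-\nu)^2}\,\frac{Dw_i}N .
\]
The sum over $i\le K_+$ is $O(N^{\gamma-1/2}\log N)=o(1)$, which proves (c).
\end{proof}

\subsection{Proofs of the structural results}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Assume the conclusions of the three lemmas. The diameter is bounded by Lemma~\ref{le:paths}(a). By Lemmas~\ref{le:size} and~\ref{le:degrees},
\[
\vol(\sC)=2|E(\sC)|\lesssim w_\rho\lesssim\de(\rho)\lesssim w_\rho\le D .
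\]
A branch $B$ has $\min B>\rho$, so Lemma~\ref{le:paths}(b) forces $\min B>K_-$. Also $B$ is connected, and all edges leaving it go to $\rho$. Hence
\[
\vol(B)\le2|E(B)|+|B|\le3|E(B)|+1\lesssim w_{K_-}\lesssim M .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Part (a) is contained in Lemmas~\ref{le:degrees} and~\ref{le:paths}(c). By the same lemmas, with high probability every non-isolated vertex of $[K_+]$ has degree $\gtrsim M$ and lies in a tree component, while every vertex $v>N/2$ has degree $\lesssim1$.

For (b) it therefore suffices to find an edge within $[K_+]$. The probability that there is none is at most $\exp(-\binom{K_+}2\beta w_{K_+}^2/N)$, which tends to $0$ by \eqref{eq:K}.

For (c), take $N$ so large that $K_+\le N/2$, and let $W$ be the set of $v>N/2$ that have a neighbour in $[K_+]$. These vertices belong to $W$ independently, each with probability at least $1-\exp(-\beta K_+w_{K_+}/N)$. By \eqref{eq:K} we have $\E|W|/\sqrt N\to\infty$, and by Chebyshev's inequality $|W|\ge\frac12\E|W|$ with high probability.

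The edges between vertices larger than $N/2$ are independent of $W$, and each is present with probability at least $\beta/N$. Given $W$, there is thus an edge $vv'$ within $W$ except with probability at most $\exp(-\binom{|W|}2\beta/N)$. So such an edge exists with high probability. Choose neighbours $x,x'\in[K_+]$ of $v,v'$ respectively. They are distinct because $\sC(x)$ is a tree, and $(x,v,v',x')$ is the required path.
\end{proof}

\section{Voter models on the random graph}\label{sec:voter}

\subsection{Consensus time for the general model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:equiv} and Lemma~\ref{le:duality}, it suffices to estimate $T$ for a graph that satisfies the conclusions of Propositions~\ref{prop:all} and~\ref{prop:slow}.

\medskip
{\bf Upper bound.} Let $\sC$ be a component with at least two vertices and root $\rho$, and write $\delta=\de(\rho)$. Every $A\subset\sC$ has $m(A)\le\vol(A)^{a\vee1}$. Hence $m(\sC)\lesssim\delta^{a\vee1}$, and $m(B)\lesssim M^{a\vee1}$ for each branch $B$. Every edge has an endpoint in a branch, and that endpoint has degree $\lesssim M$. So all conductances are $\gtrsim M^{-b^-}$, and
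\[
H\lesssim M^{(a\vee1)+b^-}.
\]

Let $L$ be the set of neighbours of $\rho$ with degree at most $2\vol(\sC)/\delta$. By Markov's inequality $|L|\ge\delta/2$. Each $y\in L$ has $1\le\de(y)\lesssim1$, and therefore
\[
1\lesssim m(y)\lesssim1,\qquad c(\rho y)\gtrsim\delta^{b^+},\qquad m(\rho)+m(y)\gtrsim\delta^{a^+}.
\]
In particular $m(L\cup\{\rho\})\gtrsim\delta+\delta^a\gtrsim m(\sC)$. Proposition~\ref{prop:upper} now gives
\[
T(\sC)\lesssim M^{(a\vee1)+b^-}+\delta^{(a\vee1)-a^+-b^+}.
\]
If the exponent of $\delta$ is not positive, the last term is at most $1$ and is absorbed by the first. If it is positive, then $a<1$, and the last term is $\lesssim D^{1-a^+-b^+}$ because $\delta\lesssim D$.

\medskip
{\bf Lower bound.} We use the following observation. If a vertex $x$ is deleted from a tree component, each of the $\de(x)$ remaining pieces contains a vertex of degree $1$ in $G_N$, and such a vertex has mass $1$.

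First apply Proposition~\ref{prop:lower}(a) to $\sC(1)$. By the observation, the numerator is at least $\de(1)(\de(1)-1)\gtrsim D^2$. The inner and outer sums in the denominator have $\vol(\sC(1))\lesssim D$ terms in total. Each term is $\lesssim D^{a^++b^+}$, as all degrees are $\lesssim D$. Hence
\[
T\gtrsim D^{1-a^+-b^+}.
\]

Next, if $b\le0$ take the edge $xx'$ from Proposition~\ref{prop:slow}(b), and if $b>0$ take the edge $vv'$ from Proposition~\ref{prop:slow}(c). In either case the edge has conductance $\lesssim M^{-b^-}$, and deleting it splits a tree into two parts $A\ni x$ and $A'\ni x'$. All but one of the pieces hanging from $x$ lie in $A$, so
\[
m(A)\ge\big(\de(x)-1\big)\vee\de(x)^a\gtrsim M^{a\vee1},
\]
and the same holds for $A'$. Proposition~\ref{prop:lower}(b) gives $T\gtrsim M^{(a\vee1)+b^-}$.
\end{proof}

\subsection{Consensus times for the classical and discursive models}

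\begin{proof}[Proof of Theorem~\ref{thm:classical}]
For $(a,b)=(1-\theta,0)$, Theorem~\ref{thm:main} gives the exponent
\[
\chi=\max\Big\{\gamma\,(\theta\wedge1),\ \frac{\gamma}{2-2\gamma}\big((1-\theta)\vee1\big)\Big\}.
\]
Since $\frac1{2-2\gamma}\in(0,1)$, the first entry is the larger exactly when $\theta>\frac1{2-2\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discursive}]
For $(a,b)=(0,\theta-1)$ the exponent is
\[
\chi=\max\Big\{\gamma\,\big((2-\theta)\wedge1\big),\ \frac{\gamma}{2-2\gamma}\big((2-\theta)\vee1\big)\Big\}.
\]
The first entry is the larger exactly when $2\gamma<\theta<\frac{3-4\gamma}{2-2\gamma}$.
\end{proof}

\end{document}
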